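\documentclass[reqno]{amsart}
\usepackage{amssymb}

\def\S{\mathbb S}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\db{\bar\partial}
\def\cO{\mathcal O}
\def\cH{\mathcal H}
\def\cN{\mathcal N}
\def\cP{\mathcal P}
\def\cS{\mathcal S}
\def\cM{\mathcal M}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\pagestyle{plain}

\title{Index and Nullity of Dirac Bubbles on the Two-Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Morse index and the nullity of every nonzero solution of the spinorial Yamabe equation on $\S^2$. A solution of energy $d\pi$ has index $3d-2$ and nullity $2d+4$, and all its Jacobi fields are integrable. Hence every bubble is nondegenerate, in contrast with the bubbles of the $H$-system. The same holds for a class of conformally invariant cubic Dirac equations that includes the equation of honeycomb structures.
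\end{abstract}
\maketitle

\section{Introduction}
The spinorial Yamabe functional for a spinor $\psi$ on $\S^2$, or equivalently on $\R^2$, is
\[
E(\psi)=\int\Big\{\frac12\langle D\psi,\psi\rangle-\frac14|\psi|^4\Big\}dv,
\]
where $D$ is the Dirac operator. Its critical points solve
\begin{equation}\label{yam}
D\psi=|\psi|^2\psi .
\end{equation}
This equation governs the minimization of Dirac eigenvalues in a conformal class, and its solutions represent surfaces of constant mean curvature \cite{A}. The solutions on $\S^2$ are called bubbles, since they are the profiles that split off when compactness fails on a general surface. Equation (\ref{yam}) is the case $\beta_1=2\beta_2=1$ of the system
\begin{equation}\label{honey}
\left\{
\begin{array}{rcl}
-2i\,\partial\psi_2&=&(\beta_1|\psi_1|^2+2\beta_2|\psi_2|^2)\,\psi_1\\[1mm]
-2i\,\db\psi_1&=&(\beta_1|\psi_2|^2+2\beta_2|\psi_1|^2)\,\psi_2
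\end{array}
\right.\qquad\text{in }\R^2,
\end{equation}
which describes nonlinear waves in honeycomb structures \cite{FW}.

Much is known about the solutions themselves. Borrelli \cite{B} and Borrelli and Frank \cite{BF} found the rotationally equivariant solutions of (\ref{honey}), among them an infinite sequence of excited states. Borrelli, Malchiodi and Wu \cite{BMW} showed that the ground states of (\ref{yam}) are the conformal images of Killing spinors. Every nonzero solution of (\ref{yam}) is associated with a rational map of some degree $d$ and has energy $d\pi$, and Xu \cite{X} showed that exactly the degrees $d\ne2$ occur.

To use a bubble in a gluing construction, a perturbation argument or Morse theory, one needs the kernel and the index of the linearized operator. Isobe \cite{I} proved that the ground states of (\ref{yam}) are nondegenerate. As far as we know, both nondegeneracy and the value of the index have remained open for all other solutions. The corresponding problem for the $H$-system, whose bubbles are also given by rational maps, has no uniform answer. Chanillo and Malchiodi \cite{CM} proved nondegeneracy in degree one and conjectured it in all degrees, but Guerra, Lamy and Zemas \cite{GLZ} showed that degenerate bubbles appear from degree three on. Likewise, the index and nullity of the Jacobi operator of a rational map are not determined by its degree \cite{MR,EK}.

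In this paper we solve the problem for the Dirac equation. Let $\psi\in L^4(\R^2,\C^2)$ be a nonzero solution of (\ref{yam}), or of (\ref{honey}) with $\beta_1>0$ and $\beta_1+2\beta_2>0$, and let $d$ be its degree. We show in Theorem \ref{main} that
\[
\ind(\psi)=3d-2,\qquad \nul(\psi)=2d+4 .
\]
Both numbers are real dimensions. Since $E$ is strongly indefinite, the index is taken relative to $D$. For (\ref{yam}) it is the number of eigenvalues $\mu\in(0,1)$ of
\begin{equation}\label{weighted}
D\varphi=\mu\big(|\psi|^2\varphi+2\re\langle\psi,\varphi\rangle\psi\big),
\end{equation}
and the nullity is the multiplicity of $\mu=1$. No symmetry or genericity is assumed, and $\psi$ may have multiple zeros.

Furthermore, we prove in Theorem \ref{moduli} that
\begin{enumerate}
\item[i)] the solutions of degree $d$ form a smooth manifold of dimension $2d+4$;
\item[ii)] every solution of the linearized equation is tangent to this manifold;
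\item[iii)] near any solution, the distance to the manifold is bounded linearly by the error in the equation.
\end{enumerate}
Thus all bubbles are nondegenerate in the sense of Morse and Bott.

The proof uses a frame adapted to $\psi$, in which the second variation becomes the Serre pairing of two line bundles minus a diagonal Hermitian form. The holomorphic sections of one of these bundles contribute $d$ to the index. What remains is a scalar form with a weight that is singular at the $d-1$ zeros of $\psi$. This form is nonnegative on a subspace of complex codimension $d-1$. A residue computation shows that each missing complex direction produces one negative direction and removes one null direction.

\section{Spinors}
We first fix the notation and define the index. Write $\S^2=\C\cup\{\infty\}$, $z=x+iy$, $\partial=\partial_z$ and $\db=\partial_{\bar z}$. Unless stated otherwise, integrals are over $\C$ with respect to $dx\,dy$. A smooth section of the line bundle $\cO(k)$ is a function $u\in C^\infty(\C)$ such that $z^ku(1/z)$ extends smoothly to $z=0$. Sobolev sections are defined with the same two charts. The holomorphic sections form the space $\cP_k$ of polynomials of degree at most $k$, which is zero for $k<0$.

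The Euclidean Dirac operator is $D(\psi_1,\psi_2)=-2i(\partial\psi_2,\db\psi_1)$. We replace $\psi$ by
\[
F=(F_1,F_2)=(\psi_1,i\overline{\psi_2}),
\]
and we put $\omega(X,Y)=X_1Y_2-X_2Y_1$ for $X,Y\in\C^2$. Then
\[
\tfrac12\re\langle D\psi,\psi\rangle=\re\omega(F,\db F).
\]
In these variables a spinor on $\S^2$ is a section of $\cO(-1)\otimes\C^2$. We regard the spinors as a real vector space, with the inner product
\[
(X,Y)=\re\int\frac{X_1\overline{Y_1}+X_2\overline{Y_2}}{1+|z|^2}.
\]
The form $\re\int\omega(X,\db X)$ is represented by the Dirac operator $D_0$ of the round sphere. This operator is invertible and its spectrum is symmetric about zero.

We call a quadratic form \emph{admissible} if it can be written as
\[
Q(X)=\re\int\omega(X,\db X)-(AX,X)
\]
with a smooth, symmetric, real linear bundle endomorphism $A$. The operator $D_0-A$ is self-adjoint on $H^1$, its eigenspinors are smooth, and its spectrum is discrete and unbounded in both directions. Locally in $A$, the eigenvalues can be listed in increasing order as continuous functions of $A$, uniquely up to a shift of the labels. Since the endomorphisms $A$ form a vector space, there is exactly one continuous enumeration
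\[
\cdots\le\lambda_{0}(A)\le\lambda_1(A)\le\lambda_2(A)\le\cdots
\]
with $\lambda_0(0)<0<\lambda_1(0)$. Here eigenvalues are repeated according to their real multiplicity. We write $\ker Q=\ker(D_0-A)$ and $\nul Q=\dim_\R\ker Q$. The \emph{index} $\ind Q$ is the integer $m$ for which
\[
\lambda_m(A)<0\le\lambda_{m+1}(A).
\]
This is the usual relative Morse index. It is constant along any continuous path of admissible forms with trivial kernel. We need two further rules.

\begin{lm}\label{rules}
Let $Q$ be admissible.
\begin{enumerate}
\item[a)] If $Q(iX)=-Q(X)$ for all $X$, then $\ind Q=-\frac12\nul Q$.
\item[b)] Let $Q_t(X)=Q(X)-t(A_1X,X)$ be admissible, and assume that $(A_1X,X)>0$ for all nonzero $X\in\ker Q$. Then for small $t>0$ the forms $Q_{\pm t}$ have trivial kernel, and
\[
\ind Q_{-t}=\ind Q,\qquad\ind Q_t=\ind Q+\nul Q .
\]
\end{enumerate}
\end{lm}

\begin{proof}
In case a), multiplication by $i$ anticommutes with $D_0$ and with $D_0-A$, hence with $D_0-tA$ for all $t$. So $\lambda_j(tA)$ and $-\lambda_{1-j}(tA)$ are two continuous enumerations of the same spectrum. They agree at $t=0$, and therefore at $t=1$. Thus the vanishing eigenvalues are the $\lambda_j(A)$ with $1-k\le j\le k$, for some $k\ge0$. This gives $\nul Q=2k$ and $\ind Q=-k$.

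In case b), analytic perturbation theory \cite[Chapter VII]{K} shows that the eigenvalue branches through zero have as derivatives the eigenvalues of the form $-(A_1X,X)$ on $\ker Q$. These are all negative.
\end{proof}

If $A$ is positive definite on a dense open set, rule b) gives
\[
\ind Q=\sum_{0<\mu<1}\dim_\R\ker(D_0-\mu A).
\]
This is the description of the index used in (\ref{weighted}).

\section{Properties of Critical Dirac Equations}
Throughout the paper $G$ is a real polynomial on $\C^2=\R^4$ such that
\begin{equation}\label{G}
G(tF)=|t|^4G(F)\quad\text{for }t\in\C,\qquad G(F)>0\quad\text{for }F\ne0 .
\end{equation}
We consider the functional
\[
E(F)=\int\Big\{\re\omega(F,\db F)-\frac12G(F)\Big\}.
\]
Equation (\ref{yam}) corresponds to $G=\frac12|F|^4$, and (\ref{honey}) corresponds to
\[
G=\tfrac12\beta_1(|F_1|^4+|F_2|^4)+2\beta_2|F_1|^2|F_2|^2 .
\]
The latter satisfies (\ref{G}) exactly when $\beta_1>0$ and $\beta_1+2\beta_2>0$.

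We denote the complex derivatives of $G$ at $F$ by
\begin{gather*}
G'_FX=\sum_j\frac{\partial G}{\partial F_j}X_j,\qquad
G''_F(X,Y)=\sum_{j,k}\frac{\partial^2G}{\partial F_j\partial F_k}X_jY_k,\\
H_F(X,Y)=\sum_{j,k}\frac{\partial^2G}{\partial F_j\partial\overline{F_k}}X_j\overline{Y_k}.
\end{gather*}
Since $G$ is homogeneous of degree two in $F$ and in $\overline F$, we have
\begin{gather}
G'_FF=2G(F),\qquad G''_F(X,F)=G'_FX,\qquad H_F(X,F)=2G'_FX,\label{euler}\\
G'_{tF}=t\bar t^{\,2}G'_F,\qquad G''_{tF}=\bar t^{\,2}G''_F,\qquad H_{tF}=|t|^2H_F.\label{scale}
\end{gather}
The bilinear form $\int\omega(X,\db Y)$ is symmetric. So the Euler--Lagrange equation of $E$ is
\begin{equation}\label{EL}
2\,\omega(X,\db F)=G'_FX\qquad\text{for all }X\in\C^2 .
\end{equation}
By a \emph{solution} we mean a distributional solution $F\in L^4(\C,\C^2)$. The functional and the equation are invariant under $F\mapsto(\gamma')^{1/2}F\circ\gamma$ for every M\"obius map $\gamma$.

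The rest of this section is preparatory. We begin with the standard regularity statement, compare \cite{BF}.

\begin{lm}\label{reg}
Every solution is a smooth spinor on $\S^2$.
\end{lm}

\begin{proof}
By (\ref{EL}) we can write $\db F=MF$ with a complex matrix $M$ satisfying $|M|\le C|F|^2\in L^2$. Let $\chi$ be a cut-off function supported in a disc $\Omega$, and let $\mathcal C$ be the Cauchy transform on $\Omega$. Then
\[
\chi F=\mathcal C(M\chi F)+\mathcal C(F\db\chi),
\]
and the last term is bounded. If $\Omega$ is small, the Hardy--Littlewood--Sobolev inequality shows that $u\mapsto\mathcal C(Mu)$ is a contraction on both $L^4(\Omega)$ and $L^{12}(\Omega)$. Hence $F\in L^{12}_{loc}$. It follows that $F\in W^{1,4}_{loc}$, and Schauder estimates give smoothness on $\C$.

The spinor $\widetilde F(z)=iz^{-1}F(1/z)$ belongs to $L^4$ and solves (\ref{EL}) away from $0$. Cutting off a test function at scale $\varepsilon$ around $0$ produces an error of at most $C\varepsilon^{1/2}\|\widetilde F\|_{L^4}$. So $\widetilde F$ is a solution on $\C$, and it is smooth as well.
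\end{proof}

The next proposition is a form of Hopf's argument. Such differentials for Dirac systems appear in \cite{CJLW,JWZ}. For (\ref{honey}) with $\beta_2=0$ the one below was used by Seo \cite{S}.

\begin{prop}\label{hopf}
For every solution, the quadratic differential $\omega(F,\partial F)\,dz^2$ is holomorphic on $\S^2$, and hence vanishes.
\end{prop}

\begin{proof}
Put $T=\omega(F,\partial F)$. Taking $X=F$, $\db F$ and $\partial F$ in (\ref{EL}) gives
\begin{equation}\label{three}
\omega(F,\db F)=G(F),\qquad G'_F\db F=0,\qquad G'_F\partial F=2\omega(\partial F,\db F).
\end{equation}
Therefore
\[
\db T=\partial\big(\omega(F,\db F)\big)-2\omega(\partial F,\db F)
=G'_F\partial F+\overline{G'_F\db F}-G'_F\partial F=0 .
\]
Moreover $z^{-4}T(1/z)=\omega(\widetilde F,\partial\widetilde F)$ is smooth at $0$. So $T=O(|z|^{-4})$ at infinity, and $T=0$.
\end{proof}

Let $d\ge1$, and let $p,q$ be coprime polynomials with $\max(\deg p,\deg q)=d$. We set
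\[
W=pq'-qp'\in\cP_{2d-2},\qquad\Phi=(\bar p,\bar q),\qquad r=\frac1{G(\Phi)},\qquad U=\sqrt r\,\Phi .
\]
Then $G(U)=r$. We define a second vector $V$ by
\begin{equation}\label{V}
2r\,\omega(X,V)=G'_UX\qquad\text{for all }X\in\C^2 .
\end{equation}
By (\ref{euler}) we have $\omega(U,V)=1$, and $V$ spans the kernel of $G'_U$. Replacing $\Phi$ by $\bar t\,\Phi$ replaces $U$ by $U/t$ and $V$ by $tV$. Consequently $U$ and $V$ are smooth nowhere vanishing sections of $\cO(-d)\otimes\C^2$ and $\cO(d)\otimes\C^2$, respectively.

Since $\partial\Phi=0$, we have $\omega(U,\db U)=r\overline W$ and
\[
G'_U\db U=r^2\big(\db(G(\Phi))+G(\Phi)\,\db\log r\big)=0 .
\]
Hence
\begin{equation}\label{dU}
\partial U=\tfrac12(\partial\log r)\,U,\qquad\db U=r\overline W\,V .
\end{equation}

We can now write down all solutions. For (\ref{yam}) this is the known description by rational maps, see \cite{A,X}. The proof follows the argument given in \cite{S} for the ground states when $\beta_2=0$.

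\begin{prop}\label{rational}
The nonzero solutions are exactly the spinors
\begin{equation}\label{formula}
F=wU,\qquad w\in\cP_{d-1},\quad w^2=pq'-qp',
\end{equation}
with $d,p,q$ as above. Their energy is
\[
E(F)=\frac d2\int\frac{1}{G(1,z)} ,
\]
which equals $d\pi$ in the case of (\ref{yam}).
\end{prop}

\begin{proof}
If (\ref{formula}) holds, then $F$ is a smooth spinor on $\S^2$. By (\ref{dU}), (\ref{V}) and (\ref{scale}),
\[
2\omega(X,\db F)=w\bar w^2\,G'_UX=G'_FX .
\]

Conversely, let $F\ne0$ be a solution. In either chart $\db F=MF$ with $M$ locally bounded. By the Carleman similarity principle \cite{FHS}, $F$ is locally the product of a continuous invertible matrix and a holomorphic vector. So its zeros are isolated, and $[F_1:F_2]$ extends to a continuous map $\S^2\to\C P^1$. This map is antiholomorphic by Proposition \ref{hopf}, and it is not constant by the first identity in (\ref{three}). Hence it equals $[\bar p:\bar q]$ for a pair $p,q$ as above, and $F=wU$ with a smooth function $w$.

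The first identity in (\ref{three}) now reads $w^2r\overline W=|w|^4r$. Thus $w^2=W$ away from the zeros of $w$, and everywhere by continuity. A continuous square root of a polynomial on $\C$ is entire, so $w\in\cP_{d-1}$.

Finally, $E(F)=\frac12\int G(F)=\frac12\int|W|^2/G(\Phi)$. The energy formula follows from the area formula for the map $\bar q/\bar p$, which covers the sphere $d$ times.
\end{proof}

We call $d$ the \emph{degree} of the solution. By (\ref{formula}), a solution of degree $d$ has $d-1$ zeros on $\S^2$, counted with multiplicity.

\begin{rem}\label{examples}
For $d=2k+1$ one can take $(p,q)=(1,z^d)$, so that $w=\sqrt d\,z^k$. For (\ref{honey}) these are rotationally equivariant solutions of the type found in \cite{B,BF}. For even $d\ge4$ one can take
\[
p=dz+d-2,\qquad q=z^{d-1}\big((d-2)z+d\big),
\]
for which $W=d(d-1)(d-2)z^{d-2}(z+1)^2$. At a zero of $F$ of order $m$ the map $q/p$ has local degree $2m+1$, so $d=2$ is impossible. This agrees with \cite{X}.
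\end{rem}

\section{The Second Variation}
From now on $F=wU$ is a solution of degree $d$. The coefficient of $\varepsilon^2$ in $E(F+\varepsilon X)$ is the admissible form
\begin{equation}\label{hess}
Q_F(X)=\int\Big\{\re\Big(\omega(X,\db X)-\frac12G''_F(X,X)\Big)-\frac12H_F(X,X)\Big\}.
\end{equation}
The index and nullity of $F$ are by definition those of $Q_F$. The elements of $\ker Q_F$ are the \emph{Jacobi fields} of $F$.

Put $\kappa=H_U(V,V)$. By (\ref{scale}) this is a smooth real function on $\S^2$. For (\ref{yam}) it equals $1$. In general we make no assumption on its sign.

\begin{lm}\label{frame}
We have
\begin{gather}
\omega(V,\db V)=\tfrac12\overline W\,G''_U(V,V),\label{dV}\\
\partial\db\log r=-\kappa\,r\,|w|^4 .\label{liou}
\end{gather}
\end{lm}

\begin{proof}
By (\ref{euler}) we have $G''_U(V,U)=H_U(V,U)=0$. We differentiate (\ref{V}) for constant $X$ and then put $X=V$. Using (\ref{dU}), we obtain
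\begin{align*}
2r\,\omega(V,\db V)&=G''_U(V,\db U)+H_U(V,\partial U)=r\overline W\,G''_U(V,V),\\
2r\,\omega(V,\partial V)&=G''_U(V,\partial U)+H_U(V,\db U)=rW\kappa .
\end{align*}
The first line is (\ref{dV}). Next we apply $\omega(\cdot,V)$ to the identity $\db\partial U=\partial\db U$. By (\ref{dU}) and the second line,
\[
\tfrac12\partial\db\log r=r\overline W\,\omega(\partial V,V)=-\tfrac12\kappa r|W|^2 .\qedhere
\]
\end{proof}

Every spinor can be written uniquely as $X=aU+bV$, where $a$ is a section of $\cO(d-1)$ and $b$ is a section of $\cO(-d-1)$. This decomposition is smooth on all of $\S^2$, including the zeros of $F$.

\begin{prop}\label{normal}
For $X=aU+bV$,
\begin{equation}\label{nf}
Q_F(X)=\int\Big\{2\re(a\,\db b)-2r|w|^2|a|^2-\frac12\kappa|w|^2|b|^2\Big\}.
\end{equation}
\end{prop}

\begin{proof}
By (\ref{dU}) we have $\omega(\db U,V)=0$. Since $\omega(U,V)=1$, also $\omega(U,\db V)=0$. Hence
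\[
\omega(X,\db X)=a\db b-b\db a+r\overline Wa^2+\omega(V,\db V)\,b^2 .
\]
On the other hand, (\ref{euler}) and (\ref{scale}) give
\begin{align*}
\tfrac12G''_F(X,X)&=r\overline Wa^2+\tfrac12\overline W\,G''_U(V,V)\,b^2,\\
H_F(X,X)&=|w|^2\big(4r|a|^2+\kappa|b|^2\big).
\end{align*}
By (\ref{dV}), the terms with $a^2$ and $b^2$ cancel in (\ref{hess}). Finally, $ab\,dz$ is a smooth $1$-form on $\S^2$, so $\int b\db a=-\int a\db b$.
\end{proof}

Maximizing the integrand of (\ref{nf}) over $a$ leads to a form in $b$ alone, which we now study. Rotations of $\S^2$ preserve the index and the nullity. So we may assume that $F$ does not vanish at $\infty$, that is, $\deg w=d-1$. Let $Z=\{z_1,\dots,z_l\}$ be the set of zeros of $w$, and let $m_1,\dots,m_l$ be their orders. Then $\sum m_j=d-1$.

Let $\cH$ be the space of those $b\in H^1(\cO(-d-1))$ for which
\[
\|b\|_{\cH}^2=\int\frac{|\db b|^2}{r|w|^2}<\infty .
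\]
The weight $(r|w|^2)^{-1}$ is bounded below by a positive multiple of $(1+|z|^2)^{d+1}$, which is a smooth metric on $\cO(-d-1)$. On this bundle $\db$ is elliptic and injective, so $\|b\|_{H^1}\le C\|b\|_{\cH}$. It follows that $\cH$ is a complex Hilbert space and that it embeds compactly in $L^2$. On $\cH$ we consider the Hermitian forms
\[
B_t(b_1,b_2)=\int\Big\{\frac{\db b_1\,\overline{\db b_2}}{r|w|^2}-t\kappa|w|^2b_1\overline{b_2}\Big\},\qquad t\in\R .
\]
We write $\ker B_t$ for the set of $b\in\cH$ with $B_t(\cdot,b)=0$.

Choose real cut-off functions $\chi_j\in C_c^\infty(\C)$ with disjoint supports, such that $\chi_j=1$ near $z_j$. Let $\cS\subset\cH$ be the span of the $d-1$ smooth sections
\[
e_{jk}=\chi_j\,w\,(z-z_j)^{-k},\qquad1\le j\le l,\quad1\le k\le m_j ,
\]
and let $\cH'=\{wc:\ c\in H^1(\cO(-2d))\}\subset\cH$.

\begin{lm}\label{split}
We have $\cH=\cH'\oplus\cS$.
\end{lm}

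\begin{proof}
Let $b\in\cH$. Near $z_j$ the function $w^{-1}\db b$ is in $L^2$, so it equals $\db c_j$ for some local $H^1$ function $c_j$. Then $h_j=b-wc_j$ is holomorphic near $z_j$, and $h_j/w$ has a pole of order at most $m_j$. Choose $e\in\cS$ such that $e/w$ has the same principal part as $h_j/w$ at each $z_j$. Then $(b-e)/w$ is in $H^1$ near $Z$, and hence on $\S^2$. The sum is direct because a meromorphic function with a pole is not locally in $L^2$.
\end{proof}

\begin{lm}\label{bochner}
The form $B_1$ is nonnegative on $\cH'$. The set of $b\in\cH'$ with $B_1(b,b)=0$ is
\[
\cN=\{wr\bar v:\ v\in\cP_{2d}\},\qquad\dim_\C\cN=2d+1 .
\]
\end{lm}

\begin{proof}
This is the Bochner--Kodaira identity for the smooth metric $1/r$ on $\cO(-2d)$. Put $\delta c=r\,\partial(c/r)$. The formal adjoint of $\db$ for the weight $1/r$ is $-\delta$, and
\[
\db\delta c=\delta\db c-(\partial\db\log r)\,c .
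\]
For a smooth section $c$, both $|c||\db c|/r$ and $|c||\delta c|/r$ are $O(|z|^{-2})$ at infinity. We may therefore integrate by parts twice, and (\ref{liou}) gives
\[
\int\frac{|\delta c|^2}{r}=\int\Big\{\frac{|\db c|^2}r-\kappa|w|^4|c|^2\Big\}=B_1(wc,wc).
\]
By density this holds for all $c\in H^1(\cO(-2d))$. The left side vanishes exactly when $v=\bar c/r$, which is a section of $\cO(2d)$, is holomorphic.
\end{proof}

The next lemma is the reason why no bubble is degenerate.

\begin{lm}\label{residue}
The pairing $B_1:\cS\times\cN\to\C$ has rank $d-1$.
\end{lm}

\begin{proof}
For $v\in\cP_{2d}$ put
\[
\nabla v=r^{-1}\partial(rv)=v'+v\,\partial\log r .
\]
This is a smooth function on $\C$, and $\db\nabla v=-\kappa r|w|^4v$ by (\ref{liou}). Let $f=\chi_j(z-z_j)^{-k}$. Then
\begin{align*}
B_1(e_{jk},wr\bar v)&=\int_{\C\setminus\{z_j\}}\big\{\db f\,\nabla v-\kappa r|w|^4fv\big\}
=\int_{\C\setminus\{z_j\}}\db(f\,\nabla v)\\
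&=-\frac1{2i}\lim_{\varepsilon\to0}\oint_{|z-z_j|=\varepsilon}\frac{\nabla v}{(z-z_j)^k}\,dz
=-\frac{\pi}{(k-1)!}\,\big(\partial^{k-1}\nabla v\big)(z_j).
\end{align*}
The area integrands are bounded because $k\le m_j$. For the last equality, expand $\nabla v$ at $z_j$ up to order $k-1$ in $z-z_j$ and $\overline{z-z_j}$. The remainder contributes $O(\varepsilon)$, and the only monomial with a nonzero integral is $(z-z_j)^{k-1}$.

Now $(\partial^{k-1}\nabla v)(z_j)$ equals $v^{(k)}(z_j)$ plus a linear combination of $v(z_j),\dots,v^{(k-1)}(z_j)$. Since
\[
\sum_j(m_j+1)\le2(d-1)<\dim\cP_{2d},
\]
Hermite interpolation allows us to prescribe all the values $v^{(k)}(z_j)$ with $0\le k\le m_j$. So the $d-1$ numbers $B_1(e_{jk},wr\bar v)$ can be prescribed arbitrarily.
\end{proof}

\begin{prop}\label{count}
The maximal complex dimension of a subspace of $\cH$ on which $B_1$ is negative definite is $d-1$. Moreover $\dim_\C\ker B_1=d+2$.
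\end{prop}

\begin{proof}
By Lemmas \ref{split} and \ref{bochner}, $B_1$ is nonnegative on a subspace of codimension $d-1$. This gives the upper bound. By Lemma \ref{residue} there is a subspace $\cN_1\subset\cN$ of dimension $d-1$ that is dual to $\cS$ under $B_1$. In dual bases, the matrix of $B_1$ on $\cS\oplus\cN_1$ has the form
\[
\begin{pmatrix}*&I\\ I&0\end{pmatrix}.
\]
It is invertible whatever the upper left block is. Deforming that block to zero, we see that it has exactly $d-1$ negative eigenvalues.

Next, $B_1(\cH',\cN)=0$ by the Cauchy--Schwarz inequality on $\cH'$. Let $b=b'+e\in\ker B_1$, with $b'\in\cH'$ and $e\in\cS$. Then $B_1(e,\cN)=0$, so $e=0$ by Lemma \ref{residue}. Now $B_1(b',b')=0$ gives $b\in\cN$. Hence
\[
\ker B_1=\{b\in\cN:\ B_1(\cS,b)=0\},
\]
and this space has dimension $(2d+1)-(d-1)=d+2$.
\end{proof}

\section{Index Theorem}
We now pass from $B_1$ back to $Q_F$. For $s,t\in[0,1]$ consider the admissible forms
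\[
Q_{s,t}(aU+bV)=\int\Big\{2\re(a\,\db b)-2s\,r|w|^2|a|^2-\frac t2\,\kappa|w|^2|b|^2\Big\}.
\]
By Proposition \ref{normal}, $Q_{1,1}=Q_F$. The kernel of $Q_{s,t}$ consists of the $H^1$ solutions of
\begin{equation}\label{system}
\db b=2s\,r|w|^2\,\bar a,\qquad\db a=-\frac t2\,\kappa|w|^2\,\bar b .
\end{equation}
Eliminating $a$ requires division by $|w|^2$. We have to check that this neither creates nor loses solutions.

\begin{lm}\label{reduce}
For every $t$, the map $(a,b)\mapsto b$ is a real linear isomorphism from $\ker Q_{1,t}$ onto $\ker B_t$.
\end{lm}

\begin{proof}
Let $(a,b)$ solve (\ref{system}) with $s=1$. The first equation shows that $b\in\cH$ and that $b$ determines $a$. For $b_1\in\cH$,
\[
\int\frac{\db b_1\,\overline{\db b}}{r|w|^2}=2\int a\,\db b_1=-2\int b_1\db a=t\int\kappa|w|^2b_1\bar b .
\]
So $b\in\ker B_t$.

Conversely, let $b\in\ker B_t$, and define $a=\overline{\db b}/(2r|w|^2)\in L^2_{loc}(\C\setminus Z)$. By Serre duality the cokernel of $\db$ on $\cO(d-1)$ is dual to $\cP_{-d-1}=0$. So there is $a_1\in H^1(\cO(d-1))$ with $\db a_1=-\frac t2\kappa|w|^2\bar b$. The condition $B_t(\cdot,b)=0$ becomes
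\[
\int(a-a_1)\,\db b_1=0\qquad\text{for all }b_1\in\cH .
\]
Let $f\in C_c^\infty(\C\setminus Z)$ satisfy $\int z^kf=0$ for $0\le k\le d-1$. Its Cauchy transform $b_1$ is smooth, is holomorphic near $Z$ and near $\infty$, and is $O(|z|^{-d-1})$. Hence $b_1\in\cH$, and $\int(a-a_1)f=0$.

Thus the functional $f\mapsto\int(a-a_1)f$ on $C_c^\infty(\C\setminus Z)$ is a linear combination of the $d$ functionals $f\mapsto\int z^kf$. In other words, $a-a_1\in\cP_{d-1}$. So $a\in H^1(\cO(d-1))$, and $(a,b)$ solves (\ref{system}) on $\S^2$.
\end{proof}

\begin{thm}\label{main}
Let $G$ satisfy (\ref{G}), and let $F$ be a solution of (\ref{EL}) of degree $d$. Then
\[
\ind(F)=3d-2,\qquad\nul(F)=2d+4 .
\]
\end{thm}

\begin{proof}
The nullity is $2(d+2)$ by Lemma \ref{reduce} and Proposition \ref{count}. We compute the index in three steps.

\medskip
\noindent{\it Step 1.} $\nul Q_{0,0}=2d$ and $\ind Q_{0,0}=-d$.

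For $s=t=0$, system (\ref{system}) says that $a\in\cP_{d-1}$ and $b=0$. So the nullity is $2d$. Since $Q_{0,0}(iX)=-Q_{0,0}(X)$, Lemma \ref{rules}\,a) gives the index.

\medskip
\noindent{\it Step 2.} $\nul Q_{1,0}=0$ and $\ind Q_{1,0}=d$.

Let $(a,b)$ solve (\ref{system}) with $s>0$ and $t=0$. Then
\[
2s\int r|w|^2|a|^2=\int a\,\db b=-\int b\,\db a=0 .
\]
So $a=0$, and then $b\in\cP_{-d-1}=0$. Hence $\ind Q_{s,0}$ is constant for $0<s\le1$. The form $\int r|w|^2|a|^2$ is positive definite on $\ker Q_{0,0}$. By Lemma \ref{rules}\,b), the constant is $-d+2d=d$.

\medskip
\noindent{\it Step 3.} $\ind Q_{1,1}=d+2(d-1)$.

The form $\int\kappa|w|^2b_1\overline{b_2}$ is represented on $\cH$ by a compact self-adjoint operator $K$, and $B_t$ is represented by $I-tK$. By Lemma \ref{reduce}, $Q_{1,t}$ has a nontrivial kernel for only finitely many $t\in(0,1]$, namely those for which $1/t$ is an eigenvalue of $K$. For a nonzero element $(a,b)$ of such a kernel,
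\[
\int\kappa|w|^2|b|^2=\frac1t\,\|b\|_{\cH}^2>0 .
\]
So Lemma \ref{rules}\,b) applies at each of these values of $t$, including $t=1$. Together with Step 2 it gives
\[
\ind Q_{1,1}=d+\sum_{0<t<1}\nul Q_{1,t}=d+2\sum_{0<t<1}\dim_\C\ker(I-tK).
\]
The last sum is the number of eigenvalues of $K$ greater than $1$. By the spectral theorem it is the maximal dimension of a subspace on which $B_1$ is negative definite. This is $d-1$ by Proposition \ref{count}.
\end{proof}

\begin{rem}
Since degree two does not occur, a nonzero solution of index at most $6$ is a ground state and has index $1$. The equivariant solution of degree $2k+1$ in Remark \ref{examples} has index $6k+1$ and nullity $4k+6$. For (\ref{yam}) and $k=0$ we recover the six-dimensional kernel of \cite{I}.
\end{rem}

\begin{rem}
Producing negative directions from holomorphic sections, as in Steps 1 and 2, is familiar from the work of Micallef and Moore \cite{MM} on minimal spheres, where it gives a lower bound for the index. The exact count here comes from Lemmas \ref{bochner} and \ref{residue}.
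\end{rem}

\section{The Space of Solutions}
For $d\ge3$ the nullity is at least $10$. This exceeds the dimension of the group $SL(2,\C)\times SU(2)$ of conformal and internal symmetries of (\ref{yam}). We show that every Jacobi field is nevertheless tangent to a curve of solutions.

Let $\cM_d$ be the set of solutions of degree $d$, regarded as a subset of the space $W^{1,4/3}$ of spinors on $\S^2$. Let $\mathcal E(F)$ be the gradient of $E$ with respect to $(\cdot,\cdot)$. For (\ref{yam}) it is the spinor $D\psi-|\psi|^2\psi$ on the round sphere, up to a constant factor. Since $W^{1,4/3}\subset L^4$, the map $\mathcal E:W^{1,4/3}\to L^{4/3}$ is smooth.

\begin{thm}\label{moduli}
Let $G$ satisfy (\ref{G}), and let $d\ge1$, $d\ne2$. Then $\cM_d$ is a nonempty smooth submanifold of $W^{1,4/3}$ of dimension $2d+4$, and
\[
T_F\cM_d=\ker Q_F\qquad\text{for every }F\in\cM_d .
\]
Moreover, for every $F\in\cM_d$ there are $\varepsilon,C>0$ such that
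\begin{equation}\label{stab}
\operatorname{dist}_{W^{1,4/3}}(\widehat F,\cM_d)\le C\,\|\mathcal E(\widehat F)\|_{L^{4/3}}
\qquad\text{whenever }\|\widehat F-F\|_{W^{1,4/3}}<\varepsilon .
\end{equation}
\end{thm}

\begin{proof}
The set $\cM_d$ is nonempty by Remark \ref{examples}. Fix $F\in\cM_d$, given by a triple $(p,q,w)$. As before we may assume that $\deg w=d-1$.

\medskip
\noindent{\it Step 1.} The holomorphic map
\[
\cP_d\times\cP_d\times\cP_{d-1}\to\cP_{2d-2},\qquad(p,q,w)\mapsto pq'-qp'-w^2,
\]
is a submersion at the given triple.

Denote variations by dots, and put $v=p\dot q-q\dot p$. Since $p,q$ are coprime and one of them has degree $d$, we have $v=0$ exactly when $(\dot p,\dot q)$ is a constant multiple of $(p,q)$. Counting dimensions, we see that $v$ ranges over all of $\cP_{2d}$.

The term $-2w\dot w$ yields all multiples of $w$ in $\cP_{2d-2}$. So it suffices to show that the Taylor coefficients of $\dot W$ of order less than $m_j$ at the points $z_j$ can be prescribed. A direct computation gives
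\[
p\dot W=pv'-2p'v+2W\dot p,\qquad q\dot W=qv'-2q'v+2W\dot q .
\]
If $p(z_j)\ne0$, it follows that
\[
\dot W=v'-\frac{2p'}p\,v+O(|z-z_j|^{2m_j}).
\]
Otherwise the same holds with $q$ in place of $p$. Hermite interpolation for $v$, as in Lemma \ref{residue}, proves the claim.

\medskip
\noindent{\it Step 2.} There is a submanifold $\Sigma\subset\cM_d$ through $F$ with $T_F\Sigma=\ker Q_F$.

By Step 1, the triples near $(p,q,w)$ that satisfy $W=w^2$ form a complex manifold of dimension $(3d+2)-(2d-1)=d+3$. Formula (\ref{formula}) maps it smoothly into $W^{1,4/3}$, with values in $\cM_d$. For a tangent vector we have
\[
\omega(U,\dot F)=wr\,\omega(\Phi,\dot\Phi)=wr\bar v .
\]
So $\dot F=0$ implies $(\dot p,\dot q)=\tau(p,q)$ for some $\tau\in\C$, and then $\dot w=\tau w$. The differential therefore has real rank at least $2d+4$. Its image consists of Jacobi fields, so by Theorem \ref{main} it equals $\ker Q_F$. We take for $\Sigma$ the image of a small slice transversal to the kernel of the differential.

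\medskip
\noindent{\it Step 3.} Conclusion.

The derivative $d\mathcal E(F):W^{1,4/3}\to L^{4/3}$ is an elliptic operator with smooth coefficients. It is therefore Fredholm, and its kernel is $\ker Q_F=T_F\Sigma$. Let $\mathcal Y$ be a closed complement of this kernel. There is $c>0$ such that
\[
\|d\mathcal E(F)Y\|_{L^{4/3}}\ge2c\,\|Y\|_{W^{1,4/3}}\qquad\text{for }Y\in\mathcal Y .
\]
By the inverse function theorem, every $\widehat F$ close to $F$ can be written as $F_*+Y$, with $F_*\in\Sigma$ close to $F$ and $Y\in\mathcal Y$ small. Since $\mathcal E(F_*)=0$ and $d\mathcal E$ is continuous,
\[
\|\mathcal E(\widehat F)\|_{L^{4/3}}=\Big\|\int_0^1d\mathcal E(F_*+\theta Y)Y\,d\theta\Big\|_{L^{4/3}}\ge c\,\|Y\|_{W^{1,4/3}} .
\]
This proves (\ref{stab}). It also shows that every solution near $F$ lies in $\Sigma$, so $\cM_d$ coincides with $\Sigma$ near $F$.
\end{proof}

\begin{thebibliography}{CJLW}

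\bibitem[A]{A} B. Ammann, The smallest Dirac eigenvalue in a spin-conformal class and cmc immersions, Comm. Anal. Geom. 17 (2009), 429--479.

\bibitem[B]{B} W. Borrelli, Weakly localized states for nonlinear Dirac equations, Calc. Var. Partial Differential Equations 57 (2018), Paper No. 155.

\bibitem[BF]{BF} W. Borrelli and R. L. Frank, Sharp decay estimates for critical Dirac equations, Trans. Amer. Math. Soc. 373 (2020), 2045--2070.

\bibitem[BMW]{BMW} W. Borrelli, A. Malchiodi and R. Wu, Ground state Dirac bubbles and Killing spinors, Comm. Math. Phys. 383 (2021), 1151--1180.

\bibitem[CM]{CM} S. Chanillo and A. Malchiodi, Asymptotic Morse theory for the equation $\Delta v=2v_x\wedge v_y$, Comm. Anal. Geom. 13 (2005), 187--251.

\bibitem[CJLW]{CJLW} Q. Chen, J. Jost, J. Li and G. Wang, Dirac-harmonic maps, Math. Z. 254 (2006), 409--432.

\bibitem[EK]{EK} N. Ejiri and M. Kotani, Index and flat ends of minimal surfaces, Tokyo J. Math. 16 (1993), 37--48.

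\bibitem[FW]{FW} C. L. Fefferman and M. I. Weinstein, Waves in honeycomb structures, Journ\'ees \'Equations aux D\'eriv\'ees Partielles (2012).

\bibitem[FHS]{FHS} A. Floer, H. Hofer and D. Salamon, Transversality in elliptic Morse theory for the symplectic action, Duke Math. J. 80 (1995), 251--292.

\bibitem[GLZ]{GLZ} A. Guerra, X. Lamy and K. Zemas, On the existence of degenerate solutions of the two-dimensional $H$-system, arXiv preprint, 2024.

\bibitem[I]{I} T. Isobe, A perturbation method for spinorial Yamabe type equations on $S^m$ and its application, Math. Ann. 355 (2013), 1255--1299.

\bibitem[JWZ]{JWZ} J. Jost, G. Wang and C. Zhou, Super-Liouville equations on closed Riemann surfaces, Comm. Partial Differential Equations 32 (2007), 1103--1128.

\bibitem[K]{K} T. Kato, Perturbation Theory for Linear Operators, 2nd ed., Springer, Berlin, 1976.

\bibitem[MM]{MM} M. J. Micallef and J. D. Moore, Minimal two-spheres and the topology of manifolds with positive curvature on totally isotropic two-planes, Ann. of Math. 127 (1988), 199--227.

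\bibitem[MR]{MR} S. Montiel and A. Ros, Schr\"odinger operators associated to a holomorphic map, Lecture Notes in Math. 1481, Springer, Berlin, 1991, 147--174.

\bibitem[S]{S} J. Seo, Sharp Dirac--Sobolev inequalities in low dimensions, arXiv:2611.37607.

\bibitem[X]{X} T. Xu, Energy gaps for critical Dirac equations on spheres, arXiv:2611.16355.

\end{thebibliography}

\end{document}
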